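\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathrm d}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
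\newcommand{\tPi}{\widetilde\Pi}

\begin{document}

\title{Brownian local minima:\\ isomorphisms instead of joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian local minima are known to be distributed like an unordered uniform
infinite sample, in the sense of a joining. We show that the joining can be an
isomorphism of probability spaces, and we characterize the random countable sets
for which this is so. Local minima of every fractional Brownian motion are among
them. On the whole line, the Brownian motion is isomorphic to the Poisson process
on a half-plane, by a map that turns local minimizers into abscissas of Poisson
points and commutes with all affine changes of time. For projective changes of
time not even an invariant joining exists.
\end{abstract}

\section*{Introduction}

Denote by $M_\om$ the set of strict local minimizers of a continuous path $\om$
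(endpoints of the time interval excluded), and by $S_u=\{u_1,u_2,\dots\}$ the range
of a sequence $u$. Tsirelson \cite{T1} joined the Brownian motion on $[0,1]$ with a
sequence of independent uniform random variables so that $M_\om=S_u$ almost surely.
In \cite{T2} and \cite[Th.~6.9]{T3} he extended this to all random dense countable
sets satisfying conditions of independence and stationarity. Further examples of
such sets were found by Vidmar and Warren \cite{VW}.

The enumeration obtained in these works is randomized: when the path is given, $u$
is still random. For a general random countable set, randomization may be
unavoidable even for choosing one uniform point \cite[Counterexample~3.9]{T3}. Our
first result removes it, in both directions.

\begin{thmA}
There is an isomorphism $\om\mapsto u(\om)$ of the Wiener space $C[0,1]$ onto the
cube $(0,1)^\infty$ with Lebesgue measure such that $M_\om=S_{u(\om)}$ almost
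surely. The same holds for the fractional Brownian motion of every Hurst index.
\end{thmA}

In fact, \emph{every} random countable set that can be joined with the sample is
isomorphic to it, and there is a necessary and sufficient condition for this in
which independence plays no role (Theorem \ref{crit}).

An enumeration ignores the symmetries of the Brownian motion. To keep them, pass to
the whole line and replace the sample by the Poisson process $\Pi$ of unit
intensity on $\HH=\R\times(0,\infty)$. An affine map $g(t)=\alpha t+\beta$,
$\alpha\ne0$, acts on $\HH$ and on two-sided paths (taken up to an additive
constant) by
\begin{equation}\label{action}
 g(x,y)=\bigl(g(x),\,y/|\alpha|\bigr),\qquad (gB)_{g(t)}=|\alpha|^{1/2}B_t .
\end{equation}
Both the Poisson and the Wiener measure are preserved. Here is the main result.

\begin{thmB}
There is an isomorphism $\Phi$ of the two-sided Wiener space onto the probability
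space of $\Pi$ such that

(a) $M_B=\{x:(x,y)\in\Phi(B)\text{ for some }y\}$ almost surely;

(b) $\Phi(gB)=g\Phi(B)$ almost surely, for every affine map $g$.
\end{thmB}

Both processes have a still larger group of symmetries, $\SL$. For this group the
corresponding statement is false, even for joinings (Proposition \ref{nogo}).

If (a) is dropped and only translations are kept in (b), the existence of $\Phi$ is
a case of Ornstein's isomorphism theory; see \cite{KS,SW} for finitary results of
this type. The extension of that theory by Ornstein and Weiss \cite{OW} concerns
unimodular groups, and the affine group is not unimodular. We know of no earlier
construction even of a joining that satisfies (a) and is affine invariant.

The proof of Theorem B orders the minimizers by touching the path with parabolas.
The resulting Markov process is known in Burgers turbulence \cite{Gr89,Gi}. A
stationary form of the construction in \cite[Sect.~2]{T1} maps it to a Poisson
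process. The difficulty is to invert this map, since there is no first point to
start from. This is done in Sect.~\ref{main}, by a form of coupling from the past
\cite{PW}. Sections \ref{parab}--\ref{proj} do not depend on Sections \ref{enum}
and \ref{suff}.

\section{Definitions}

All probability spaces are standard, and isomorphisms are understood mod $0$. A
measure preserving map that generates the whole $\sigma$-field is an isomorphism.
We denote Lebesgue measure by $\mes$.

Let a random element $\xi$ of a standard Borel space have an atomless conditional
distribution given a $\sigma$-field $\mathcal G$. Embed the space into $\R$ and
apply the conditional distribution function to $\xi$. The result is uniform on
$(0,1)$, is independent of $\mathcal G$, and together with $\mathcal G$ determines
$\xi$. We call it the \emph{uniform coordinate} of $\xi$.

\begin{definition}
A \emph{random countable set} in $(0,1)$ is $X=\{Y_1,Y_2,\dots\}$, where the $Y_k$
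are pairwise different random variables on $(\Om,\F,\PP)$. Following \cite{T3}, it
is \emph{uniform} if some joining of $\Om$ with $((0,1)^\infty,\mes^\infty)$ makes
$X=S_u$ a.s. An \emph{$n$-selector} on an event $D$ is a measurable $n$-tuple $Z$
of pairwise different points of $X$, defined on $D$. It \emph{has density $q$ on
$D$} if $\PP(D\cap\{Z\in A\})=\int_Aq$ for all Borel $A\subset(0,1)^n$. We allow
$n=0$; then $q=\PP(D)$.
\end{definition}

In Sections \ref{parab}--\ref{main} each random object carries a measure preserving
action of the affine group and a random countable subset of $\R$. For $B$ this
subset is $M_B$. For a random subset of $\HH$, possibly with marks on its points,
it is the projection to $\R$. We write $\cong$ if there is an isomorphism that
preserves the subset and commutes a.s.\ with each affine map. Theorem B says that
$B\cong\Pi$.

We call $x$ the \emph{position} and $y$ the \emph{height} of $(x,y)\in\HH$. For
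$N\subset\HH$, let $V_y$ be the set of positions of the points of height at most
$y$. The components of $\R\setminus V_y$ are its \emph{gaps}.

\begin{definition}\label{split}
Let $\rho(u,s)=\rho(1-u,s)$ be a positive measurable function on
$(0,1)\times(0,\infty)$. For $I=(a,b)$ and $x\in I$ put
\[
 r_I(x,y)=\rho\Bigl(\frac{x-a}{b-a},\,y(b-a)\Bigr).
\]
A \emph{splitting process} with rate $\rho$ is a random set $N\subset\HH$ whose
distribution is affine invariant and ergodic under dilations, such that

(a) each $V_y$ is locally finite and unbounded on both sides, and $\bigcup_yV_y$ is
dense;

(b) for each $v>0$, given $N$ up to height $v$, the gaps of $V_v$ develop
independently. A gap $I$ is split by a point $(x,y)$ at the rate
$r_I(x,y)\,\D x\,\D y$, and then its two parts develop independently by the same
rule.
\end{definition}

The Poisson process $\Pi$ is a splitting process with $\rho=1$.

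\section{Enumeration without randomization}\label{enum}

\begin{theorem}\label{crit}
For a random countable set $X=\{Y_1,Y_2,\dots\}$ the following are equivalent.

(a) $X$ is uniform.

(b) For every $n\ge0$ the distribution of $(Y_1,\dots,Y_n)$ is absolutely
continuous, and for every Borel $A\subset(0,1)^{n+1}$, almost surely, $X$ meets the
section $\{v:(Y_1,\dots,Y_n,v)\in A\}$ if this section has positive measure.

(c) There is an isomorphism $U:\Om\to((0,1)^\infty,\mes^\infty)$ such that $X=S_U$
a.s.
\end{theorem}

The proof follows two lemmas, in which (b) is assumed. A property close to (b) is
deduced from independence in the proof of \cite[Prop.~4.6]{T2} and is used there to
find randomized selectors. We replace external randomness by the atomless
randomness of the points not yet selected, in the spirit of \cite{DWW}.

Every selector $Z$ coincides with some $(Y_{k_1},\dots,Y_{k_n})$ on each of
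countably many events. Hence it has a density, and the second part of (b) holds
with $Z$ in place of $(Y_1,\dots,Y_n)$. Removing a null set from $A$, we may also
require that the point found in the section is not a coordinate of $Z$.

\begin{lemma}\label{thin}
If a selector $Z$ has density $q$ on $D$ and $0\le q'\le q$, then $Z$ has density
$q'$ on some event $D'\subset D$.
\end{lemma}

\begin{proof}
Let $Y$ be the first $Y_k$ that is not a coordinate of $Z$. Since $(Z,Y)$ has a
density on $D$, the conditional distribution of $Y$ given $Z$ is atomless on $D$.
Let $W$ be the uniform coordinate of $Y$, and take $D'=D\cap\{W<q'(Z)/q(Z)\}$.
\end{proof}

\begin{lemma}\label{ext}
Let an $n$-selector $Z$ have density $q$ on $D$, and let $f\ge0$ on $(0,1)^{n+k}$
satisfy $\int f(z,v)\,\D v=q(z)$. Then $Z$ extends to an $(n+k)$-selector $(Z,V)$
with density $f$ on $D$.
\end{lemma}

\begin{proof}
By induction we may take $k=1$. Consider pairs $(D',V)$ such that $D'\subset D$ and
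$(Z,V)$ is a selector on $D'$ with density $f'\le f$. Start with $D'=\emptyset$ and
extend the pair repeatedly, each time adding at least half of the supremum of the
probability that can be added. In the limit we get a pair that admits no extension
of positive probability.

Suppose that $\PP(D\setminus D')>0$. The density of $Z$ on $D\setminus D'$ is
$\int(f-f')(z,v)\,\D v$. So, a.s.\ on this event, the section of $A=\{f>f'\}$ at $Z$
has positive measure. By (b) there are $j$ and an event $D''\subset D\setminus D'$
of positive probability on which $(Z,Y_j)$ is a selector with values in $A$. Let
$f''$ be its density on $D''$. The function $\min(f'',f-f')$ is not a.e.\ zero, and
by Lemma \ref{thin} it is the density of $(Z,Y_j)$ on a part of $D''$. This extends
the pair, a contradiction. Thus $f'$ and $f$ have the same integral, and $f'=f$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{crit}}]
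Clearly (c) implies (a). Assume (a). On the joining, $(Y_1,\dots,Y_n)$ coincides
with some $(u_{k_1},\dots,u_{k_n})$ on each of countably many events. For fixed
indices this tuple is absolutely continuous, and given it, the other $u_k$ are
independent and uniform. This gives (b).

Assume (b). Call a selector on $\Om$ \emph{uniform} if its density is $1$. A
uniform selector $Z$ can be extended to a longer uniform selector $(Z,V)$ in two
ways.

\emph{Recording an event $F$.} Let $p$ be the density of $Z$ on $F$. Apply Lemma
\ref{ext} on $F$ with $f=\One_{v<p(z)}$, and on $\Om\setminus F$ with
$f=\One_{v>p(z)}$. Then $(Z,V)$ is uniform and $F=\{V<p(Z)\}$ mod $0$.

\emph{Catching $Y_j$ with probability greater than $1-\eps$.} Let $D$ be the event
that $Y_j$ is not a coordinate of $Z$, and let $g(z,v)$ be the density of $(Z,Y_j)$
on $D$. Put
\[
 q(z)=\int g(z,v)\,\D v\le1,\qquad
 f(z,v_1,\dots,v_k)=\frac1k\sum_{i=1}^kg(z,v_i).
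\]
By the law of large numbers, $\|f-q\|_1<\eps$ for large $k$. By Lemma \ref{thin},
split $D$ into $k$ events, on each of which $(Z,Y_j)$ has density $g/k$. On the
$i$-th event put $V_i=Y_j$, and choose the other $k-1$ coordinates by Lemma
\ref{ext} so that $(Z,V)$ has density $g(z,v_i)/k$. Now $(Z,V)$ has density $f$ on
$D$. Keep $V$ only on an event $D'\subset D$ on which the density is $\min(f,1)$.
Then
\[
 \PP(D\setminus D')=\int(f-1)^+\le\|f-q\|_1<\eps .
\]
On $\Om\setminus D'$ choose $V$ anew, by Lemma \ref{ext}, with density
$1-\min(f,1)$. The selector $(Z,V)$ is uniform and contains $Y_j$ outside
$D\setminus D'$.

Start with the empty selector and alternate the two operations. Record each member
of a countable family generating $\F$, and catch each $Y_j$ infinitely often, with
$\eps\to0$. The resulting sequence is i.i.d.\ uniform, exhausts $X$ and generates
$\F$.
\end{proof}

In particular, (c) holds for all the sets covered by \cite[Th.~6.9]{T3}.

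\section{A sufficient condition}\label{suff}

\begin{proposition}\label{quasi}
Let $(B_t)_{t\in\R}$ be a continuous process with stationary increments. Assume
that

(a) almost surely the path is monotone on no interval, and has a single minimizer
on each compact interval with rational endpoints;

(b) the joint distribution of the increment processes on finitely many disjoint
compact intervals is absolutely continuous with respect to the product of their
distributions.

Then $M_B\cap(0,1)$ satisfies \ref{crit}(b).
\end{proposition}

\begin{proof}
By (a), $M=M_B$ is dense and consists of the minimizers on rational intervals that
are interior to their intervals. For a Borel set $A$, the probability that $M$
meets $A+t$ does not depend on $t$, and this event means that $t\in M-A$. If
$\mes A=0$, then $M-A$ is null. If $\mes A>0$, then $M-A$ has full measure, since
$M$ is dense. By Fubini's theorem, $M$ a.s.\ misses $A$ in the first case and a.s.\
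meets $A$ in the second.

Fix disjoint compact rational intervals $J_0,\dots,J_n$ and a Borel set
$A\subset(0,1)^{n+1}$. Let $Z$ be the tuple of minimizers on $J_1,\dots,J_n$,
considered on the event that they are all interior. Under the product of the
distributions, $Z$ is absolutely continuous, and $M$ a.s.\ meets the section of $A$
at $Z$ inside $J_0$ whenever this part of the section has positive measure. By (b)
the same holds under the true distribution. Countably many choices of
$J_0,\dots,J_n$ cover all tuples of different points of $M$ and all sections of
positive measure.
\end{proof}

\begin{corollary}
Theorem A holds.
\end{corollary}

\begin{proof}
We check the assumptions of Proposition \ref{quasi} for the Hurst index
$\gamma\in(0,1)$. The minimizer is unique by \cite[Lemma~2.6]{KP}. The path is
a.e.\ nondifferentiable, so it is monotone on no interval.

Condition (b) is trivial for $\gamma=1/2$. For two intervals it is contained in
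\cite{NS}; here is a proof in general. The Gaussian space of increments is the
space $\mathcal H$ of tempered distributions with
$\|\varphi\|^2=c\int|\hat\varphi(k)|^2|k|^{1-2\gamma}\,\D k<\infty$. The increments
on $J_i$ span a subspace $\mathcal H_i$ of distributions supported in $J_i$. So the
sum map $T:\bigoplus\mathcal H_i\to\mathcal H$ is injective.

For $i\ne j$ the scalar product between $\mathcal H_i$ and $\mathcal H_j$ is given
by the kernel $\gamma(2\gamma-1)|s-t|^{2\gamma-2}$, which is smooth near
$J_i\times J_j$. Near this set the kernel equals $\sum c_{mn}e_m(s)e_n(t)$, where
the $e_m$ are trigonometric exponentials times a smooth cutoff, and the $c_{mn}$
decrease faster than any power. The norm of the functional
$\varphi\mapsto\varphi(e_m)$ on $\mathcal H$ grows at most polynomially in $m$.
Therefore $T^*T-1$ is of trace class, and $T^*T$, being injective, is invertible.
By the Feldman--H\'ajek theorem the two Gaussian measures in (b) are equivalent.
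Now apply Theorem \ref{crit} on the space of paths on $[0,1]$.
\end{proof}

\section{Parabolas}\label{parab}

From now on $B$ is the two-sided Brownian motion. For $\la>0$, let $V(\la)$ be the
set where $B_t+\la t^2$ meets its greatest convex minorant. Equivalently,
$x\in V(\la)$ if some parabola with leading coefficient $-\la$ lies below $B$ and
touches it at $x$. These sets increase with $\la$. Put
\[
 N=\bigl\{(x,y):\ y\text{ is the least number such that }x\in V(y^{3/2})\bigr\}.
\]
The map $B\mapsto N$ commutes with the action \eqref{action}. Let $\Exc_\ell$ be
the distribution of the Brownian excursion of duration $\ell$, and let
\[
 \psi(s)=\int\exp\Bigl(-2s^{3/2}\int_0^1e(t)\,\D t\Bigr)\Exc_1(\D e).
\]

\begin{proposition}\label{burgers}
$N$ is a splitting process with rate
\begin{equation}\label{rho}
 \rho(u,s)=\frac32\sqrt{\frac{s}{2\pi u(1-u)}}\;
 \frac{\psi(su)\,\psi(s(1-u))}{\psi(s)},
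\end{equation}
and $B\cong N$. Almost surely, $(B_t-B_x)/|t-x|\to+\infty$ as $t\to x$, for every
$x\in M_B$.
\end{proposition}

The description of $V(\la)$ is due to Groeneboom \cite{Gr89}, and that of its
splitting to Giraud \cite{Gi}. We include a derivation from the following classical
fact \cite{Gr83,PU}. Let $W$ be a Brownian motion run for an independent
exponential time of rate $\theta$. Its convex minorant is piecewise linear, and the
contact set is locally finite in the open time interval. For each linear piece
(\emph{face}) take its length $\ell$, its increment $z$, and the path $e$ of $W$
above it. These triples form a Poisson process with intensity
\[
 \mathrm e^{-\theta\ell}\,\ell^{-1}\D\ell\;p_\ell(z)\,\D z\;\Exc_\ell(\D e),
\]
where $p_\ell$ is the centered normal density of variance $\ell$. The faces are
arranged in order of increasing slope.

\begin{proof}
\emph{One value of $\la$.} First work on an exponential time interval, with
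$W_t=B_t+\la t^2$. The density of the law of $W$ with respect to the Wiener measure
is $\exp(2\la\int t\,\D W-2\la^2\int t^2\D t)$. A face with midpoint $m$
contributes to it the factor
$\exp(2\la mz-2\la\int e-2\la^2m^2\ell-\la^2\ell^3/6)$. Replace $z$ by the
increment $z-2\la m\ell$ of $B$, denoted $z$ again. The weight of the face becomes
\begin{equation}\label{weight}
 \mathrm e^{-\theta\ell}c_\la(\ell)\,\D\ell\;p_\ell(z)\,\D z\;Q^\la_\ell(\D e),
 \qquad c_\la(\ell)=\ell^{-1}\mathrm e^{-\la^2\ell^3/6}\psi(\la^{2/3}\ell),
\end{equation}
where $Q^\la_\ell$ is the probability measure proportional to
$\mathrm e^{-2\la\int e}\Exc_\ell(\D e)$. In particular,
\begin{quote}
($*$) $V(\la)$ is locally finite. Given $V(\la)$ and the increments of $B$ on it,
the paths $e$ over the gaps are independent, with distributions $Q^\la_\ell$.
\end{quote}
This holds on the whole line as well. Indeed, start the time interval at $-n$ and
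take $\theta=n^{-2}$. Between two contact points of the minorant on $\R$ lying in
the interval, the two minorants agree. So on any bounded set the two pictures
coincide with probability tending to $1$.

\emph{The first split.} Return to the exponential interval. By the Mecke formula
for Poisson processes, the expected sum of a function over all $k$-tuples of
consecutive faces is an integral over the configurations with increasing slopes.
The integrating measure is the product of $k$ weights \eqref{weight} and a measure
describing the path outside the union $(a,b)$ of these faces. The last measure
depends on $b-a$, but neither on $k$ nor otherwise on the faces. One consequence is
that a.s.\ no four contact points lie on one parabola.

Let $\la_0<\la_1$. We use this formula at $\la_1$, for $k=1$ and $k=2$, on the
event that $(a,b)$ is a gap of $V(\la_0)$. For $k=1$ the event means that outside
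$(a,b)$ the path lies above the parabola with leading coefficient $-\la_0$ through
$(a,B_a)$ and $(b,B_b)$. For $k=2$, let $x$ be the middle vertex, $\ell_1=x-a$,
$\ell_2=b-x$ and $\ell=b-a$. Write the height of $B_x$ above the chord of $B$ over
$(a,b)$ as $\la\ell_1\ell_2$. The event now means the same condition outside,
together with $\la>\la_0$. The slopes increase at $x$ when $\la<\la_1$. In both
cases they automatically increase at $a$ and $b$. Moreover,
\[
 p_{\ell_1}(z_1)\,p_{\ell_2}(z_2)\,\D z_1\D z_2
 =p_\ell(z)\,\D z\cdot p_{\ell_1\ell_2/\ell}(\la\ell_1\ell_2)\,\ell_1\ell_2\,\D\la,
 \qquad z=z_1+z_2 .
\]
Compare the two cases and use ($*$). For almost every $\ell$ we obtain the
following statement about a gap of $V(\la_0)$ whose path has distribution
$Q^{\la_0}_\ell$. Let $S(\la_1)$ be the probability that the gap contains no point
of $V(\la_1)$. On the event that it contains exactly one, $(x,\la,e_1,e_2)$ has the
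distribution
\[
 S(\la_1)\,\frac{c_{\la_1}(\ell_1)c_{\la_1}(\ell_2)}{c_{\la_1}(\ell)}\,
 p_{\ell_1\ell_2/\ell}(\la\ell_1\ell_2)\,\ell_1\ell_2\,\D x\,\D\la\;
 Q^{\la_1}_{\ell_1}(\D e_1)\,Q^{\la_1}_{\ell_2}(\D e_2),\qquad\la_0<\la<\la_1 .
\]
Here $\la$ is the value at which $x$ enters $V(\cdot)$.

Now let $\la_1$ be the first multiple of $2^{-n}$ above the value $\la$ at which
the gap first splits, and let $n\to\infty$. For large $n$ the gap contains exactly
one point of $V(\la_1)$, since no four contact points lie on a parabola. For
bounded $\la$ the densities are $O((\ell_1\ell_2)^{-1/2})$. By dominated
convergence, the displayed formula with $\la_1=\la$ gives the distribution of the
first split. So the two new paths are independent, with distributions
$Q^\la_{\ell_1}$ and $Q^\la_{\ell_2}$, and the argument can be iterated. Since
$\ell^3-\ell_1^3-\ell_2^3=3\ell\ell_1\ell_2$, the Gaussian factors cancel, and the
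splitting rate is
\[
 \frac{\ell^{3/2}}{\sqrt{2\pi\ell_1\ell_2}}\,
 \frac{\psi(\la^{2/3}\ell_1)\,\psi(\la^{2/3}\ell_2)}{\psi(\la^{2/3}\ell)}\,
 \D x\,\D\la .
\]
With $\la=y^{3/2}$ this is \eqref{rho}.

\emph{The isomorphism.} A Brownian excursion satisfies $e(t)/t\to\infty$ as
$t\to0$, and similarly at its other end. By ($*$), applied to rational $\la$, every
point of every $V(\la)$ is a local minimizer with the stated property. Conversely,
let $x\in M_B$. Since $B_t/t\to0$ at infinity, $B_t\ge B_x-\la(t-x)^2$ for all $t$
if $\la$ is large. No $x$ belongs to all $V(\la)$, because $B$ lies above no line.
Thus $N$ projects onto $M_B$, and \ref{split}(a) holds. Ergodicity under dilations
is inherited from $B$.

If $(x,y)\in N$ splits $(a,b)$, then $B_x$ exceeds the chord over $(a,b)$ by
$y^{3/2}(x-a)(b-x)$. By induction and continuity, $N$ determines $B$ on every gap
up to an affine function. The gaps containing $0$ exhaust $\R$, and $B_t/t\to0$. So
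$N$ determines the increments of $B$.
\end{proof}

By the formula of Darling and Louchard \cite[(80)]{Ja},
\[
 \psi(s)=\sqrt{8\pi}\,s^{3/2}\sum_{j\ge1}\exp(-2^{1/3}|a_j|s),
\]
where the $a_j$ are the zeros of the Airy function. Hence
$\psi(s)\asymp(1+s)^{3/2}\exp(-2^{1/3}|a_1|s)$ on $[0,\infty)$. Here $\asymp$ means
that the ratio lies between two positive absolute constants. The exponentials
cancel in \eqref{rho}, and
\begin{equation}\label{bound}
 r_I(x,y)\asymp|I|\,\sqrt{y/d}\;(1+yd)^{3/2},\qquad
 d=\operatorname{dist}(x,\partial I).
\end{equation}

\section{Marks}\label{marks}

For a splitting process $N$, let $N^{\mathrm m}$ be $N$ with independent uniform
marks attached to its points. The affine maps do not change the marks.

\begin{lemma}\label{marklemma}
$N\cong N^{\mathrm m}$ for every splitting process $N$.
\end{lemma}

We extract the marks from points that can be moved without disturbing the rest. A
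similar device is used for Poisson processes in \cite{HLS,SW}.

\begin{proof}
Each point of $N$ splits a gap. Its \emph{children} are the points that split the
two parts, and its \emph{parent} is the point of which it is a child. Call a point
\emph{central} if it lies in the middle third of the gap it splits. Call it
\emph{free} if it is central and its parent is not. Neither the parent nor a child
of a free point is free. The \emph{skeleton} consists of the positions of all
points, the gaps they split, and the heights of the points that are not free.

A gap $I$ present at height $v$ is split at $(x,y)$, $y>v$, with density
\[
 k(x,y\mid I,v)=r_I(x,y)\exp\Bigl(-\int_v^y\!\!\int_Ir_I\Bigr).
\]
Given $N$ up to a height $v_0$, the higher points form independent tree-indexed
Markov chains with this transition density. Consider a free point $(x,y)$ whose
parent has height $v>v_0$. Let $I$ be its gap, $I_\pm$ the two parts, and
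$(x_\pm,y_\pm)$ its children. Given the whole tree with its positions and all other
heights, $y$ has a density proportional to
\[
 k(x,y\mid I,v)\,k(x_-,y_-\mid I_-,y)\,k(x_+,y_+\mid I_+,y),\qquad
 v<y<\min(y_-,y_+).
\]
This density depends only on the skeleton. Let $v_0\to0$. We see that the uniform
coordinates $W_q$ of the heights of the free points $q$, defined by the conditional
distribution functions, are independent and uniform given the skeleton. Together
with the skeleton they determine $N$, and affine maps do not change them.

Consider the heights of the free points whose gaps contain $0$. This set is
nonempty with positive probability, hence a.s., by ergodicity. The distribution of
its infimum is dilation invariant, so the infimum is $0$. Therefore every point has
a free ancestor. Assign each point to its nearest free strict ancestor.

List the points assigned to $q$ in order of decreasing length of their gaps. The
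lengths are a.s.\ different, and only finitely many exceed a given positive number.
Let $n\le\infty$ be the number of these points. By a fixed isomorphism
$(0,1)\to(0,1)^{1+n}$, turn $W_q$ into a new value $W'_q$ and marks for the $n$
points. The skeleton and the $W'_q$ define a copy of $N$ with the same projection.
Given this copy, the marks are independent and uniform. The construction is
invertible and commutes with affine maps.
\end{proof}

\section{Main theorem}\label{main}

In this section $N$ is the process of Proposition \ref{burgers}, and $\F_y$ is
generated by $N^{\mathrm m}$ up to height $y$. Let $I_y$ be the gap of $V_y$ that
contains $0$. Put $r(x,y)=r_I(x,y)$, where $I$ is the gap containing $x$ just below
height $y$; put $r=0$ if there is no such gap. Then $r\,\D x\,\D y$ is the
compensator of $N$, with $y$ playing the role of time. Let
\[
 H(x,y)=2\int_0^yr(x,v)\,\D v .
\]
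The number of points in $[0,1]\times(0,1]$ is a.s.\ finite. Stopping at the $k$-th
of them shows that its compensator is a.s.\ finite too. By affine invariance,
$H(x,y)/y$ has a distribution on $(0,\infty)$ that depends on neither $x$ nor $y$.
In particular, $H(x,\infty)=\infty$ a.s.\ for each $x$.

The map $(x,y)\mapsto(x,H(x,y)/2)$ would send $N$ to a Poisson process, as in
\cite[Sect.~2]{T1} and in Meyer's time change theorem \cite{Me}. But an exact
knowledge of $H$ would be needed to invert it. We use the marks to build a version
that tolerates small errors in $H$. It is related to the Poisson embedding of
\cite{BM}.

Let $\Xi$ be the space of pairs $\xi=(h,\Gamma)$, where $h>0$ and
$\Gamma\subset(0,\infty)^2$ is a point configuration. Let $\mu$ be the product of
Lebesgue measure and the law of the unit Poisson process. An affine map acts on
$\Xi$ by $h\mapsto h/|\alpha|$ and $(v,z)\mapsto(v/|\alpha|,|\alpha|z)$. Introduce
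the rectangles
\begin{equation}\label{rect}
 R(x,v)=\bigl\{(h,z):\ 0<h<H(x,v),\ \ 0<z<2r(x,v)/H(x,v)\bigr\}.
\end{equation}
Call $(v,z)\in\Gamma$ \emph{admissible} for $(x,\xi)$ if $(h,z)\in R(x,v)$, and let
$\tau(x,\xi)$ be the least $v$ among the admissible points.

Since $2r/H=\partial_v\log H$, for given $h$ the probability of $\tau>y$ is
$\min(1,h/H(x,y))$. Integration in $h$ gives $\mu(\tau\le y)=H(x,y)/2$. Thus, for
almost all $x$,
\[
 \mu(\D\xi)\,\de_{\tau(x,\xi)}(\D y)=r(x,y)\,\D y\;\nu_{x,y}(\D\xi)
\]
with atomless probability measures $\nu_{x,y}$. Explicitly, under $\nu_{x,y}$ the
variable $h$ has density $2h/H^2$ on $(0,H)$, where $H=H(x,y)$. The set $\Gamma$ is
a Poisson process conditioned to have no admissible point before $y$, with one
added point $(y,z)$, where $z$ is uniform on $(0,2r(x,y)/H)$. So $\nu_{x,y}$ is
determined by $r(x,v)$, $v\le y$.

To each point $(x,y)$ of $N^{\mathrm m}$ we attach the element $\xi\sim\nu_{x,y}$
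whose uniform coordinate is the mark of the point. The coordinate is computed after
rescaling so that $y=1$, which makes the rule affine equivariant. We get a set $N^*$
of triples $(x,y,\xi)$, with $\tau(x,\xi)=y$ for each of them, and
$N^*\cong N^{\mathrm m}$. For every predictable $F\ge0$,
\begin{equation}\label{comp}
 \Ex\sum_{(x,y,\xi)\in N^*}F(x,y,\xi)
 =\Ex\int F\bigl(x,\tau(x,\xi),\xi\bigr)\,\D x\,\mu(\D\xi).
\end{equation}
Now forget the heights:
\[
 \tPi=\{(x,\xi):(x,y,\xi)\in N^*\text{ for some }y\}.
\]

\begin{lemma}\label{poisson}
$\tPi$ is a Poisson process with intensity $\D x\,\mu(\D\xi)$. Given $\F_y$, its
part in $\{\tau>y\}$ is a Poisson process on this set, with the same intensity.
\end{lemma}

\begin{proof}
Let $f\ge0$ on $\R\times\Xi$ vanish outside a set of finite measure, and put
\[
 \mathcal E_y=\exp\Bigl(-\sum_{(x,v,\xi)\in N^*,\,v\le y}f(x,\xi)
 +\int_{\tau\le y}(1-\mathrm e^{-f})\,\D x\,\D\mu\Bigr).
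\]
By \eqref{comp}, the integral is the compensator of the corresponding sum of the
values $1-\mathrm e^{-f}$. It is continuous and bounded, and no two points have
equal heights. Hence $\mathcal E$ is a stochastic exponential and a bounded
martingale, with $\mathcal E_{0+}=1$. Also $\tau<\infty$ almost everywhere. The
identities $\Ex\mathcal E_\infty=1$ and $\Ex(\mathcal E_\infty\mid\F_y)=\mathcal E_y$
give the required Laplace functionals.
\end{proof}

We have to recover the heights from $\tPi$. Given an interval $J\ni0$, define a
decreasing family $(\hat I^J_y)_{y\ge2}$ of intervals, using $\tPi$ only. Start with
$J$ at time $2$. For $x$ in the current interval, let $r'(x,v)$ be the rate $r_I$
of that interval. Let $H'=2\int_2^vr'$, and define $R'$ from $r'$ and $H'$ by
\eqref{rect}. Wait for the first time $v$ at which a point $(x,h,\Gamma)\in\tPi$
over the current interval has $(v,z)\in\Gamma$ with $(h,z)\in R'(x,v)$. Then cut the
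interval at $x$, keep the part containing $0$, and continue. If this rule becomes
ambiguous, $\hat I^J$ is arbitrary. In short, we run the true rule, pretending that
$H(\cdot,2)=0$.

\begin{lemma}\label{stable}
Let $J=I_2$ and $\De=H(\cdot,2)$. With an absolute constant $C$,
\[
 \PP\bigl(\hat I^J\ne(I_y)_{y\ge2}\bigm|\F_2\bigr)
 \le C\bigl(|J|^{1/3}\|\De\|_{L^{3/2}(J)}\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $\F_2$. For $v>2$, define $R'(x,v)$ here by
\eqref{rect}, with the true $r$ and with $H-\De$ in place of $H$. Call
$(x,y,\xi)\in N^*$ \emph{bad} if there is $(v,z)\in\Gamma$ such that
\[
 2<v\le y,\qquad x\in I_{v-},\qquad (h,z)\in R(x,v)\,\triangle\,R'(x,v).
\]
If no point is bad, then $\hat I^J=(I_y)_{y\ge2}$, by induction over the jumps.
Being bad is a predictable property, so \eqref{comp} applies to it.

The rectangles $R$ and $R'$ have equal areas, and $R\setminus R'$ has area
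$2r\De/H$. Their symmetric difference therefore has area $2\De\,\partial_v\log H$.
Drop the restriction $v\le y$ and integrate over $\xi$. The expected number of bad
points is at most
\[
 \Ex\int_2^\infty\!\!\int_{I_v}2\De(x)\,\partial_v\log H(x,v)\,\D x\,\D v .
\]
Let $y_0=2$, let $y_1<y_2<\dots$ be the subsequent jump times of $I_y$, and put
$J_n=I_{y_n}$ and $\Theta_n=H(\cdot,y_{n+1})-H(\cdot,y_n)$. Since $H\ge\De$ and
$\log(1+t)\le\sqrt t$, the last expression is at most
\[
 2\sum_n\Ex\int_{J_n}\sqrt{\De\Theta_n}
 \le2\sum_n\Bigl(\Ex\int_{J_n}\De\Bigr)^{1/2}
 \Bigl(\Ex\int_{J_n}\Theta_n\Bigr)^{1/2}.
\]
The total rate in a gap, integrated until the gap splits, has mean $1$. Hence
$\Ex\int_{J_n}\Theta_n=2$.

By \eqref{bound}, the middle third of any gap carries at least a fixed fraction of
its total rate, at all times. So each split falls into the middle third with
conditional probability bounded below. It follows that
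$\Ex|J_n|^{1/3}\le\vartheta^n|J|^{1/3}$ with an absolute constant $\vartheta<1$.
Finally, $\int_{J_n}\De\le\|\De\|_{L^{3/2}(J)}|J_n|^{1/3}$ by H\"older's
inequality, and the series is geometric.
\end{proof}

The next lemma finds a rare pattern in $\tPi$ that reveals $I_2$ and makes the
above bound small.

\begin{lemma}\label{pattern}
For every $\eps>0$ there are an event $A\in\sigma(\tPi)$ with $\PP(A)>0$ and a
$\sigma(\tPi)$-measurable interval $J$ such that
\[
 \PP\bigl(\hat I^J=(I_y)_{y\ge2}\bigm|A\bigr)\ge1-2\eps .
\]
\end{lemma}

\begin{proof}
\emph{The past.} Suppose $[-2/L,2/L]\subset I_1$, $|x|\le1/L$ and $v\le1$. The
distances from $x$ and from $0$ to $\partial I_v$ then differ by a factor at most
$2$. So $r(x,v)\asymp r(0,v)$ by \eqref{bound}. We know that $0<H(0,1)<\infty$, that
$H(0,0+)=0$, and that $r(0,\cdot)$ is bounded on each $[\eta,1]$. Hence we can
choose successively $L\ge1$, $\eta\in(0,1)$ and $L'$ so that the following event
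$D_1\in\F_1$ has probability greater than $1-\eps$:
\begin{gather*}
 [-2/L,2/L]\subset I_1\subset[-L,L],\quad\text{and for all }|x|\le1/L,\\
 \frac1L\le H(x,1)\le L,\qquad H(x,\eta)\le\frac1{2L},\qquad
 \sup_{\eta\le v\le1}r(x,v)\le L'.
\end{gather*}
Below, $\de<1/(3L)$ is small, and the constants in $O(\cdot)$ depend only on $L$.

\emph{The pattern.} Let $\Xi_0$ consist of all $(h,\Gamma)$ such that
$1/(2L)<h<1/L$, and $\Gamma$ misses $(\eta,1]\times(0,4LL')$ but meets
$(1,2]\times(0,\de^2)$. Then $0<\mu(\Xi_0)<1$. Put
\[
 K_\pm=\{x:\de<\pm x<2\de\}\times\Xi_0 .
\]
Let $A$ be the event that $\tPi$ has exactly one point in $K_-$ and exactly one in
$K_+$. Denote their positions by $a$ and $b$, and put $J=(a,b)$.

On $D_1$ we have $\tau>1$ throughout $K_-\cup K_+$. Indeed, an admissible $(v,z)$
with $v\le1$ would need $H(x,v)>1/(2L)$, hence $v>\eta$ and $z<4LL'$. By Lemma
\ref{poisson},
\begin{equation}\label{indep}
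 \PP(D_1\cap A)=\PP(D_1)\,\PP(A)\ge(1-\eps)\,\PP(A).
\end{equation}

Let $d_*(x)$ be the distance from $x$ to $\{-3\de,a,b,3\de\}$. Let $\Lambda$ be a
constant depending only on $L$, chosen below. Let $A'\subset A$ be the event that
$\tPi$ has no point, other than the two above, in the region
\[
 |x|<3\de,\qquad h\le\Lambda\,d_*(x)^{-1/2}.
\]
This region has measure $O(\de^{1/2})$. Hence $\PP(A'\mid A)=1-O(\de^{1/2})$.

\emph{The pattern is read correctly.} Assume that $D_1\cap A'$ occurs, and let
$1<v\le2$. All gaps inside $I_1$ have length at most $2L$. By \eqref{bound}, a point
of such a gap at distance at least $d$ from its ends has rate $r=O(d^{-1/2})$. As
long as no point other than $a$ and $b$ has entered $V_v\cap(-3\de,3\de)$, we
therefore have
\begin{equation}\label{front}
 H(x,v)\le L+O\bigl(d_*(x)^{-1/2}\bigr)\le\Lambda\,d_*(x)^{-1/2},\qquad|x|<3\de .
\end{equation}
This fixes $\Lambda$. The first other point to enter would satisfy $h<H(x,v)$,
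which $A'$ excludes. So no other point enters up to time $2$, and \eqref{front}
holds for $v=2$.

Until $a$ enters, its distance to $V_v$ is at least $\de$. So
$H(a,v)\le\Lambda\de^{-1/2}$ in the same way. On the other hand, \eqref{bound} gives
$r(a,v)\ge c\,\de^{1/2}$ with an absolute constant $c>0$. For small $\de$ we get
$2r(a,v)/H(a,v)>\de^2$, and also $h<1/L\le H(a,v)$. Thus the point of $\Gamma$ in
$(1,2]\times(0,\de^2)$ is admissible, unless $a$ has entered earlier. So $a\in V_2$,
and likewise $b\in V_2$. We conclude that on $D_1\cap A'$
\[
 I_2=J,\qquad |I_2|^{1/3}\|H(\cdot,2)\|_{L^{3/2}(I_2)}=O(\de^{1/2}).
\]

\emph{The future.} Let $D_2\in\F_2$ be the event that the last bound holds and that
each of $K_\pm$ contains a point with $\tau\le2$. Then $D_1\cap A'\subset D_2$. With
$\kappa=\de\mu(\Xi_0)$ we have $\PP(D_2)\le\kappa^2$ and
$\PP(A)=\kappa^2\mathrm e^{-2\kappa}$. So $\PP(D_2)\le2\PP(A)$ for small $\de$. By
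Lemma \ref{stable},
\[
 \PP\bigl(D_2\cap\{\hat I^{I_2}\ne(I_y)_{y\ge2}\}\bigr)=O(\de^{1/4})\,\PP(A).
\]
Together with \eqref{indep}, this shows that the probability in the lemma is at
least $1-\eps-O(\de^{1/4})$.
\end{proof}

\begin{theorem}
$B\cong\Pi$; that is, Theorem B holds.
\end{theorem}

\begin{proof}
For $t>0$, let $m_t$ be the mass of the largest atom of the conditional
distribution of $(I_y)_{y\ge t}$ given $\tPi$, or $0$ if there is no atom. It
increases with $t$. By dilation invariance, its distribution does not depend on
$t$. Hence $m_t=m_2$ a.s.\ for every $t$, and this function of $\tPi$ is dilation
invariant. Dilations act ergodically on the Poisson process $\tPi$, so $m_2$ is a
constant. By Lemma \ref{pattern} the constant is $1$.

Thus $\tPi$ determines $(I_y)_{y>0}$. By translation invariance, it determines the
gaps around every rational number at all heights. These determine $N$, and then
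$N^*$. So $N^*\cong\tPi$.

For $(x,h,\Gamma)\in\tPi$, the configuration $\{(v/h,zh):(v,z)\in\Gamma\}$ is not
changed by affine maps. Given the points $(x,h)$, these configurations are
independent with a common atomless distribution. Hence $\tPi\cong\Pi^{\mathrm m}$.
Proposition \ref{burgers} and Lemma \ref{marklemma}, the latter used twice,
complete the chain
\[
 B\cong N\cong N^{\mathrm m}\cong N^*\cong\tPi\cong\Pi^{\mathrm m}\cong\Pi .\qedhere
\]
\end{proof}

\section{The projective group}\label{proj}

Extend the Brownian path to a continuous homogeneous function on the plane:
\[
 F(p_1,p_2)=p_2B_{p_1/p_2},\qquad F(p_1,0)=0 .
\]
Modulo linear functions, the distribution of $F$ is invariant under $\SL$. This is
L\'evy's projective invariance; it follows from invariance under affine maps and
under the inversion $B_t\mapsto tB_{-1/t}$.

Call $p\ne0$ a \emph{minimum point} of $F$ if
\[
 \frac{F(p+tq)-F(p)}{|t|}\to+\infty\quad\text{as }t\to0
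\]
for all $q$ not parallel to $p$. This notion is $\SL$-equivariant and ignores
linear functions. For $p_2>0$ it means that $p_1/p_2\in M_B$, by Proposition
\ref{burgers}.

The unit Poisson process on the plane is also $\SL$-invariant. In the coordinates
$x=p_1/p_2$ and $y=p_2^2/2$, its part in the upper half-plane is $\Pi$. Upper
triangular matrices with positive diagonal then act on $B$ and $\Pi$ by
\eqref{action}. So Theorem B places the Poisson points of the upper half-plane at
minimum points, equivariantly under this subgroup. Nothing of the kind is possible
for the whole group.

\begin{proposition}\label{nogo}
There is no $\SL$-invariant joining of $F$ with the planar Poisson process under
which all Poisson points are minimum points of $F$.
\end{proposition}

\begin{proof}
Suppose there is one. Disintegrate the measure $\Ex\sum_p\de_{(p,F)}$, the sum being
over the Poisson points, as $\D p\,P_p(\D F)$ with probability measures $P_p$. For
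each $g\in\SL$ we have $P_{gp}=gP_p$ for almost all $p$. Put $o=(1,0)$ and
$\Psi(g)=g^{-1}P_{go}$. Every left translation preserves $\Psi$ almost everywhere,
so $\Psi$ is a.e.\ equal to one probability measure $P$. For $n$ fixing $o$ we have
$\Psi(gn)=n^{-1}\Psi(g)$. Hence $P$ is invariant under the maps
$(p_1,p_2)\mapsto(p_1+\beta p_2,p_2)$. Under $P$, the point $o$ is a.s.\ a minimum
point.

The increments of $f(t)=F(t,1)-tF(1,0)$ do not change when a linear function is
added to $F$, and the above maps shift $f$ in time. So $f$ has stationary
increments under $P$. For $t>0$, homogeneity gives
\[
 f(t)=t\bigl(F(1,1/t)-F(1,0)\bigr).
\]
As $t\to+\infty$, we have $f(t)\to+\infty$ because $o$ is a minimum point, and
$f(t)/t\to0$ because $F$ is continuous. This contradicts Kesten's theorem
\cite{Ke}: the partial sums $s_n$ of a stationary sequence satisfy
$\liminf s_n/n>0$ almost surely on the event $\{s_n\to+\infty\}$.
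\end{proof}

\end{document}
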